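\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Lie}{{\cal L}}
\newcommand{\D}{{\cal D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf NON-ABELIAN DUALITY VERSUS ACCIDENTAL SUPERSYMMETRY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all the Killing spinors of a non-Abelian T-dual, with no assumption on how they depend on the dual coordinates. For any semisimple group, acting with or without isotropy, they are exactly the invariant Killing spinors of the original configuration. This holds for every configuration of $N=1,d=10$ supergravity. For internal isometries it also holds for every warped $AdS_d$ or Minkowski$_d$ ($d\ge2$) configuration of type II supergravity, with arbitrary Ramond--Ramond fields. Duality along a single isometry can create supersymmetry, and we give a sharp bound on how much.
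\end{abstract}

T-duality is a standard source of new supersymmetric backgrounds, and one would like to know how many Killing spinors a dual has. For one isometry of $N=1,d=10$ supergravity it was shown in \cite{O,BKO} that a Killing spinor independent of the dualized coordinate (covariantly, one with vanishing Kosmann derivative) gives a Killing spinor of the dual. The same criterion was proposed for non-Abelian duality \cite{dQ} of type II backgrounds in \cite{ST,LOST}. It has been established for $U(1)$ and for large classes of $SU(2)$-symmetric backgrounds \cite{KLMO}, for four-dimensional vacua and any freely acting group \cite{CD}, and for Abelian and Poisson--Lie dualities of the $N=1$ theory \cite{GF,KSV}. These general results concern spinors which, in a preferred frame, do not depend on the dual coordinates, so they bound the supersymmetry of the dual from below. The bound is often used as the exact count, but for Abelian duality it need not be exact \cite{B}. In the non-Abelian case an enhancement was judged unlikely in \cite{BGMNT} and, to our knowledge, has been excluded only for particular backgrounds. Here we prove the matching upper bound. We work at lowest order in $\alpha'$, all statements are local, and no equation of motion is used.

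Let $M$ be a connected spacetime of signature $(-+\dots+)$ with fields $E=g+B$, $H=dB$, $\phi$ and Ramond--Ramond (RR) bispinor $F$. The Killing spinor equations are \cite{CSW,T}
\begin{equation}\label{kse}
\nabla^\pm_m\epsilon_\pm+S_\pm\gamma_m\epsilon_\mp=0\,,\qquad D^\pm\epsilon_\pm=0\,,
\end{equation}
\[
\nabla^\pm_m=\nabla_m\mp\tfrac18H_{mnp}\gamma^{np}\,,\qquad
D^\pm=\gamma^m(\nabla_m-\partial_m\phi)\mp\tfrac1{24}H_{mnp}\gamma^{mnp}\,.
\]
Here $S_+=e^\phi F/16$, and $S_-$ is obtained from it by reversing the order and the signs of the gamma matrices. The $N=1$ theory has $\epsilon_-=0$ and $F=0$. The bilinears $A_\pm^m=\bar\epsilon_\pm\gamma^m\epsilon_\pm$ are null, with $A^0_\pm=\epsilon_\pm^T\epsilon_\pm$ in a real basis.

Let $\g$ be a semisimple or Abelian Lie algebra of vector fields that preserve $E$, $\phi$ and $F$, with basis $k_i$ and $[k_i,k_j]=f_{ij}{}^lk_l$. On $Z=M\times\g^*$, with coordinates $v_i$ on $\g^*$ and $\partial^i=\partial/\partial v_i$, define
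\[
\hat k_i=k_i+f_{ij}{}^lv_l\partial^j,\quad
\theta^\pm_i=B(\cdot,k_i)\pm g(\cdot,k_i),\quad
Q_{ij}=E(k_i,k_j)-f_{ij}{}^lv_l\,.
\]
The dual exists where $\det Q\ne0$, and there the $\hat k_i$ are pointwise independent. It is the restriction of
\begin{equation}\label{rules}
\tilde E=E+(Q^{-1})^{ij}(dv_i-\theta^+_i)\otimes(dv_j-\theta^-_j)\,,\qquad
\tilde\phi=\phi-\tfrac12\log|\det Q|
\end{equation}
to a gauge slice $\tilde M\subset Z$ transverse to the $\hat k_i$. An orthonormal frame $e_a$ of $M$ gives two dual frames, the projections of $e_a+\theta^\pm_i(e_a)\partial^i$. When $\epsilon_\pm$ are referred to them, the RR rule says that $S_\pm$ are unchanged \cite{ST,LOST,BW}. If $F\neq0$ we take the orbits to be space-like.

\medskip
Our starting point is a description of {\it all} the dual Killing spinors.

{\bf (I)} {\it The Killing spinors of the dual are the solutions on $Z$ of
\begin{equation}\label{tw}
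\D^\pm_m\epsilon_\pm+S_\pm\gamma_m\epsilon_\mp=0\,,\quad
(D^\pm+\gamma^m\theta^\pm_{im}\partial^i)\epsilon_\pm=0\,,\quad
\D^\pm_m=\nabla^\pm_m+\theta^\mp_{im}\partial^i\,,
\end{equation}
that are annihilated by $\hat\Lie_i=\Lie_{k_i}+f_{ij}{}^lv_l\partial^j$, where $\Lie$ is the Kosmann derivative.}

The original Killing spinors are the $v$-independent solutions of (\ref{tw}). The operators $\hat\Lie_i$ and $\partial^i$ preserve (\ref{tw}) and span the algebra $\dd=\g\ltimes\g^*$. The idea of letting supersymmetries depend on original and dual coordinates together goes back to \cite{HS}, and the proof adapts the description of duality as a reduction of Courant algebroids \cite{red}.

On $TZ\oplus T^*Z$ we use the projection $\rho$ onto $TZ$, the pairing $\la X+\xi,Y+\eta\ra=\xi(Y)+\eta(X)$ and the Dorfman bracket $[X+\xi,Y+\eta]=[X,Y]+L_X\eta-\iota_Yd\xi$. Each $[a,\cdot]$ is a derivation of the bracket and of the pairing, and
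\begin{equation}\label{leib}
[a,b]+[b,a]=d\la a,b\ra\,,\qquad
[\lambda a,b]=\lambda[a,b]-(\rho(b)\lambda)\,a+\la a,b\ra\,d\lambda\,.
\end{equation}
The sections $J_i=\hat k_i-dv_i$ and $\partial^i$ span a copy of $\dd$, with $\g$ and $\g^*$ isotropic and $\la J_i,\partial^j\ra=-\delta_i^j$. They act by Lie derivatives. Their orthogonal complement is the orthogonal sum of two $\dd$-invariant bundles $C_\pm$, made of the elements
\[
X^\pm=X+B(X,\cdot)\pm g(X,\cdot)+\theta^\pm_i(X)\partial^i\,,\quad X\in TM\,,\qquad
\la X^\pm,Y^\pm\ra=\pm2g(X,Y)\,.
\]
For $v$-independent sections the $\partial^i$ terms drop out of $\la[a,b],c\ra$. The usual formula on $M$, together with (\ref{leib}), therefore gives
\begin{equation}\label{conn}
\la[X^\mp,A^\pm],Y^\pm\ra=\pm2g(\D^\pm_XA,Y)
\end{equation}
for $v$-dependent $A$ as well. Hence the two differential operators in (\ref{tw}) are
\begin{equation}\label{ops}
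\rho(X^\mp)\mp\tfrac18\la[X^\mp,e^\pm_a],e^\pm_b\ra\gamma^{ab}\,,\quad
\gamma^a\big(\rho(e^\pm_a)+\tfrac12{\rm div}\,\rho(e^\pm_a)\big)\mp\tfrac1{24}\la[e^\pm_a,e^\pm_b],e^\pm_c\ra\gamma^{abc}\,,
\end{equation}
with the divergence of $\mu=e^{-2\phi}\sqrt{|g|}\,d^{10}x\,dv$. On $M$ or $\tilde M$ the same expressions give the operators of (\ref{kse}). Their covariance under local rotations of either frame uses only the Leibniz rules, so it holds on $Z$. We may thus evaluate them in frames of $C_\pm$ that are invariant under the $\hat k_i$. In such frames $\hat\Lie_i=\hat k_i$.

Let $\Theta^i$ be the flat connection on $Z\to\tilde M$ that vanishes along the slice, with $\Theta^i(\hat k_j)=\delta^i_j$. The two-form $\omega=d(v_i\Theta^i)$ is invariant, vanishes along the slice, and has $\iota_{\hat k_i}\omega=-dv_i$. So $X+\xi\mapsto X+\xi-\iota_X\omega$ preserves bracket and pairing and takes $J_i$ to $\hat k_i$. It takes invariant sections of $C_+\oplus C_-$ to sums of an invariant vector and a basic one-form. These project to $\tilde M$ with $\la a,b\ra$ and $\la[a,b],c\ra$ unchanged. From (\ref{rules}),
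\[
\tilde E(\rho X^+,\cdot)=E(X,\cdot)\,,\quad \tilde E(\cdot,\rho X^-)=E(\cdot,X)\,,\quad
\tilde E(\hat k_i,\cdot)=-dv_i=-\tilde E(\cdot,\hat k_i)\,.
\]
Thus $\tilde E-\omega$ is basic, and $C_+$ and $C_-$ project onto the graphs of $\tilde E$ and $-\tilde E^T$ on $\tilde M$. Finally, $\mu(\rho e_a^+,\hat k_i)=e^{-2\phi}|\det Q|$, so $\mu$ is the product of $e^{-2\tilde\phi}\sqrt{|\tilde g|}$ and the Haar measure. Since $\g$ is unimodular, the divergences agree too. On invariant spinors (\ref{ops}) are therefore the operators of the dual, which proves (I).

\medskip
We must now exclude dependence on $v$. For $a\in\g$ let $k_a$ be the corresponding vector field and put $Y^\pm_a=\rho(k_a^\pm)=k_a+\theta^\pm_i(k_a)\partial^i$.

{\bf (II)} {\it Let $\g$ be semisimple and fix a sign. Over an open dense subset of $M$, the span of the $Y_a$ and their iterated commutators contains every $\partial^i$. In particular, a function annihilated by all the $Y_a$ is annihilated by all the $\partial^i$ and $k_a$.}

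Indeed, $[Y_a,Y_b]-Y_{[a,b]}=d\theta_i(k_a,k_b)\partial^i$, and further commutators differentiate these coefficients along the orbit. Let $\mathfrak a\subset\g$ be the annihilator of all the resulting vectors at a point $x$. It is an ideal, because $L_{k_a}\theta_c=\theta_{[a,c]}$. For $a,b,c\in\mathfrak a$ we have at $x$
\[
0=d\theta_c(k_a,k_b)=\theta_{[a,c]}(k_b)-\theta_{[b,c]}(k_a)+\theta_c(k_{[a,b]})\,.
\]
This says that $a\mapsto\theta_{\bullet}(k_a)\in\mathfrak a^*$ is a one-cocycle. By Whitehead's lemma it is a coboundary, so $\theta_c(k_a)$ is antisymmetric in $a,c$. Its symmetric part is $\pm g(k_a,k_c)$. Hence the $k_a(x)$, $a\in\mathfrak a$, lie on one null line. For a simple ideal this cannot happen on an open set, since pointwise proportional Killing vectors are linearly dependent. There are finitely many simple ideals, so $\mathfrak a=0$ on an open dense set. This proves (II).

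We shall also use the fact that, for semisimple $\g$, {\it $\g^*$ acts nilpotently on every finite-dimensional $\dd$-module}. This holds because $\g^*=[\dd,{\rm rad}\,\dd]$ \cite{Bo}.

\medskip
For the $N=1$ theory the result is the following.

{\bf (III)} {\it Let $\g$ be semisimple. For any configuration of $N=1,d=10$ supergravity, every Killing spinor of the dual is independent of $v$. The Killing spinors of the dual are therefore exactly the original ones with $\Lie_{k_i}\epsilon=0$ for all $i$.}

There is no restriction on compactness, on isotropy or on the causal character of the orbits, and the proof needs only the gravitino equation. By continuity we may work on a connected open set lying over the dense set of (II). There the distribution $\rho(C_-)$ is bracket-generating, so by the Chow--Rashevskii theorem any two points are joined by a path tangent to it. A $\D^+$-parallel spinor or vector is thus fixed by its value at one point. The parallel spinors form a finite-dimensional $\dd$-module, and by nilpotency they are polynomial in $v$. It is enough to show that their bilinears $A_+$ do not depend on $v$, because a real polynomial $\epsilon$ with constant $\epsilon^T\epsilon$ is constant.

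Let $\mathfrak l$ be the space of sections $s$ orthogonal to $C_-$ for which $[s,\cdot]$ preserves $C_-$. It contains $\dd$ and is closed under the bracket. The pairing of two of its elements is annihilated by $\rho(C_-)$ and is therefore constant. So $\mathfrak l$ is a Lie algebra with an invariant pairing, and it splits orthogonally as $\mathfrak l=\dd\oplus V$, with $V$ made of sections of $C_+$. For $y\in\dd$ one always has $\la[A^+,X^-],y\ra=\la A^+,[X^-,y]\ra=0$. By (\ref{conn}), then, $V$ is the space of $\D^+$-parallel vectors. It contains the bilinears, and evaluation at a point embeds it in Minkowski space. If $V$ is not Lorentzian, its null vectors lie on at most one line. That line is invariant, so $\g^*$ annihilates it and we are done.

Suppose that $V$ is Lorentzian and that $\g^*$ acts on it non-trivially. Commuting nilpotent Lorentz generators are null rotations about a common null vector $n$. Choosing a null $\bar n\in V$ with $\la n,\bar n\ra=1$, we have
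\[
[\tau,A]=\la W_\tau,A\ra\,n-\la n,A\ra\,W_\tau\,,\qquad \tau\in\g^*,\quad W_\tau\perp n,\bar n\,.
\]
The line ${\mathbb R}n=[\g^*,[\g^*,V]]$ is $\g$-invariant, so $[\g,n]=0$ and $\tau\mapsto W_\tau$ is equivariant modulo $n$. Thus $\beta(\tau,\tau')=\la W_\tau,W_{\tau'}\ra$ is invariant, and it is positive definite on some simple summand of $\g^*$. Define $y_\tau\in\g$ by $\la y_\tau,\tau'\ra=\beta(\tau,\tau')$. The expression
\[
\kappa=\beta([y_{\tau_1},\tau_2],\tau_3)=\la[y_{\tau_1},y_{\tau_2}],\tau_3\ra
\]
is a non-zero three-form on that summand. Fix $\beta$-orthonormal $\tau_1,\tau_2,\tau_3$ with $\kappa\ne0$, and write $W_r=W_{\tau_r}$. The Jacobi identity of $\mathfrak l$ gives
\begin{equation}\label{jac}
\sum_{{\rm cyclic}\ 123}\la[\bar n,W_1],[W_2,W_3]\ra=0\,.
\end{equation}
As in \cite{K}, we split this sum into the contributions of $\dd$ and of $V$.

We have $\la\tau,[W_2,W_3]\ra=0$ and $\la\tau,[\bar n,W_1]\ra=-\beta(\tau,\tau_1)$. So the $\dd$-part of $[W_2,W_3]$ lies in $\g^*$, and that of $[\bar n,W_1]$ is $-y_{\tau_1}$ modulo $\g^*$. Each term of (\ref{jac}) therefore receives $-\la[y_{\tau_1},W_2],W_3\ra=-\kappa$ from $\dd$. Next, the three-form $\Phi=\la[\cdot,\cdot],\cdot\ra$ on $V$ is $\tau_r$-invariant. On $(\bar n,W_s,A)$ with $A\perp n$ this reads
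\[
\Phi(W_r,W_s,A)=\delta_{rs}\Phi(\bar n,n,A)+\la W_r,A\ra\,\Phi(\bar n,W_s,n)\,.
\]
Taking $r=s$ and $A=W_t$ with $t\ne r$ gives $\Phi(\bar n,n,W_t)=0$, that is, $[\bar n,W_t]\perp n$ for every $t$. Taking $r\ne s$ then shows that the $V$-part of $[W_r,W_s]$ is a multiple of $n$. So $V$ contributes nothing and (\ref{jac}) becomes $3\kappa=0$. This contradiction proves (III). Applied to each sign separately, the argument also covers type II with $F=0$.

\medskip
In the presence of RR fields the result is the following.

{\bf (IV)} {\it Let $\g$ be semisimple, and consider a type II configuration.
\begin{enumerate}
\item Let $U$ be a time-like vector field that preserves $g,H,\phi,F,k_i,\theta^\pm_i$ and has $\theta^\pm_i(U)=0$. Then every complex solution of (\ref{tw}) with $\Lie_U\epsilon=i\nu\epsilon$, $\nu$ real, is independent of $v$.
\item Let $M$ be a warped product of $AdS_d$ or Minkowski$_d$, $d\ge2$, with an internal space on which $\g$ acts. Let $g,H,\phi,F$ have the symmetry of the $d$-dimensional factor, and let $B$ be an internal two-form plus one with both legs external. Then the Killing spinors of the dual are exactly the original ones with $\Lie_{k_i}\epsilon=0$ for all $i$.
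\end{enumerate}}

No factorized ansatz for the spinors is made in the second part. To prove the first, note that the Majorana flip gives $\bar\epsilon_+\gamma_nS_+\gamma_m\epsilon_-+\bar\epsilon_-\gamma_mS_-\gamma_n\epsilon_+=0$. The RR fields therefore cancel, as they do on $M$ \cite{T}, in
\begin{equation}\label{kil}
\D^+_mA_{+n}+\D^-_nA_{-m}=0\,.
\end{equation}
The Killing vectors $U$ and $k_a$ commute and are orthogonal, so $\nabla_Uk_a=\nabla_{k_a}U=0$. Also $\iota_U\iota_{k_a}H=\frac12\iota_Ud(\theta^+_a+\theta^-_a)=0$. Contracting (\ref{kil}) with $U$ and $k_a$ in both orders leaves
\begin{equation}\label{dec}
Y^\mp_a\,g(U,A_\pm)+U\,g(k_a,A_\mp)=0\,.
\end{equation}
For complex $\epsilon$ we take $A_\pm$ to be the sum of the bilinears of its real and imaginary parts. On the $\dd$-module of solutions with $\Lie_U\epsilon=i\nu\epsilon$ these are $U$-invariant, so the second term of (\ref{dec}) vanishes. By (II), $g(U,A_++A_-)$ is annihilated by $\partial^i$ and $\hat k_i$. Its value at any point $z$ is thus a $\dd$-invariant semidefinite Hermitian form, whose kernel consists of the solutions vanishing at $z$. The quotient is a finite-dimensional unitary $\dd$-module. On it $\partial^i$ is both nilpotent and anti-Hermitian, hence zero. So $\partial^i\epsilon$ vanishes at $z$, which proves the first part.

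For $AdS_d$, the dual Killing spinors form a finite-dimensional module of $so(2,d-1)$. The generator $U$ of global time acts on any such module diagonalizably, with imaginary eigenvalues. The first part then applies to a basis.

For Minkowski$_d$ the first part covers the translation-invariant spinors. We must still exclude new ones of superconformal type. It suffices to treat $d=2$, counting any other flat directions as internal. Then
\[
E=p\,dx^+\otimes dx^-+q\,dx^-\otimes dx^++E_8\,,
\]
where $p,q$ are invariant internal functions and $p+q\ne0$. A dual Killing spinor is determined by its value at a fixed point of the boost, so the boost is diagonalizable on these spinors with weights $\pm\frac12$. Since $\partial_\pm$ shift the weight by one unit, we may assume, up to $x^+\leftrightarrow x^-$, that $\epsilon=x^+\epsilon_1+\chi$. Here $\epsilon_1$ and $\chi$ are independent of $x^\pm$ and have opposite weights. Both $\epsilon_1=\partial_+\epsilon$ and then $\partial^i\epsilon$ are translation-invariant solutions of (\ref{tw}). By the first part, $\epsilon_1$ is independent of $v$ and $\chi$ is affine in $v$. Suppose that $\chi$ does depend on $v$.

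Call a section $s=(A_+)^++(A_-)^-$ {\it Killing} if it obeys (\ref{kil}). By (\ref{conn}) this means $\la[s,X^\mp],Y^\pm\ra=0$ for all $X,Y$. For a function $\lambda$, let $\delta\lambda$ be the part of $d\lambda$ in $C_+\oplus C_-$. It is Killing, by (\ref{leib}) and $[d\lambda,\cdot]=0$. Moreover $\rho(\delta\lambda)$ is a combination of $\hat k_i$ and $\partial^i$, so it annihilates $p$ and $q$. By boost weights, the Killing section built from $\epsilon$ is
\[
s=(x^+)^2s_1+2x^+P+f\,\partial_-+h\,dx^+\,.
\]
Here $s_1$ is $v$-independent, $P$ is internal and affine in $v$, and $f\propto\chi^T\chi$ is $\hat k_i$-invariant and of degree exactly two in $v$. At order $x^+$, the internal components of the Killing condition say that $P$ is Killing on the internal space. The external ones say that $\rho(P)p$ and $\rho(P)q$ are $v$-independent. At $x^+=0$, with $X$ internal and $Y=\partial_+$, the condition reads
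\[
2\la P,X^-\ra=\rho(X^-)h+p\,\rho(X^-)f\,,\qquad
2\la P,X^+\ra=\rho(X^+)h-q\,\rho(X^+)f\,.
\]
From now on we work on the internal space. With $R=-q$ on $C_+$ and $R=p$ on $C_-$, we have found
\begin{equation}\label{P}
2P=\delta h+R\,\delta f\,,
\end{equation}
so that $R\,\delta f$ is Killing.

Two $v$-derivatives of (\ref{P}) give $d\,\partial^i\partial^jh=-p\,d\,\partial^i\partial^jf=q\,d\,\partial^i\partial^jf$. Hence $\partial^i\partial^jf$ is a non-zero constant invariant tensor, and it is non-degenerate on some simple summand $\g_1^*$. For $a\in\g_1$ let $\tau_a\in\g_1^*$ be the $v$-derivative with $\tau_af=v(a)+f_a$, where $f_a$ is $v$-independent. Invariance of $f$ gives $k_af_b=f_{[a,b]}$. Now $\delta(\tau_af)$ is $v$-independent. Dropping its $\partial^i$ terms, we identify it with the ordinary section
\[
w_a=k_a+df_a\,,\qquad [w_a,w_b]=w_{[a,b]}\,,\qquad\la w_a,w_a\ra=0\,.
\]
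Applying $\tau_a$ to (\ref{P}) shows that $Rw_a$, like $w_a$, is Killing and has a vector part that annihilates $p$ and $q$. So $[w_a,\cdot]$ and $[Rw_a,\cdot]$ commute with $R$. Since $R$ is symmetric,
\[
[Rw_a,Rw_b]-[Rw_b,Rw_a]=2R^2w_{[a,b]}\,.
\]
Ordinary Killing sections are closed under the bracket and $[\g_1,\g_1]=\g_1$, so every $R^2w_a$ is Killing too.

Fix $a\neq0$, write $w_a=(w_+)^++(w_-)^-$ and put $N_{mn}=\nabla^+_mw_{+n}=-\nabla^-_nw_{-m}$. Equation (\ref{kil}) for $Rw_a$ and $R^2w_a$ becomes
\begin{align*}
(p+q)N_{mn}&=w_{-m}\,\partial_np-w_{+n}\,\partial_mq\,,\\
(p^2-q^2)N_{mn}&=2p\,w_{-m}\,\partial_np+2q\,w_{+n}\,\partial_mq\,.
\end{align*}
Eliminating $N$ gives $w_{-m}\partial_np+w_{+n}\partial_mq=0$. Both $w_++w_-$ and $pw_--qw_+$ annihilate $p$ and $q$, so $w_+$ and $w_-$ do. They have equal norms because $\la w_a,w_a\ra=0$, and their sum is $k_a$, so they are non-zero on a dense set. Contracting with $w_+^n$ or $w_-^m$ now gives $dq=dp=0$. The $C_+$-part of $\delta f$ is then a constant combination of $\delta f$ and $R\,\delta f$. It is therefore Killing, that is, $\D^+$-parallel, and by (II) its norm is independent of $v$. But it is affine in $v$ with $\tau_a$-derivative $w_+\ne0$, and the internal metric is positive definite. This contradiction completes the proof of (IV).

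\medskip
For a single isometry, the case of \cite{O,BKO}, spinors that depend on the dual coordinate do occur, but their number is limited.

{\bf (V)} {\it Let $k$ be non-null. Let ${\cal N}$ and $\tilde{\cal N}$ be the numbers of Killing spinors of a configuration and of its dual along $k$, and ${\cal N}_0$ the number with $\Lie_k\epsilon=0$. Then
\begin{equation}\label{bound}
{\cal N}+\tilde{\cal N}-{\cal N}_0\le16\quad(N=1)\,,\qquad
{\cal N}+\tilde{\cal N}-{\cal N}_0\le32\quad(\mbox{type II})\,.
\end{equation}
In particular, the dual of a maximally supersymmetric configuration has $\tilde{\cal N}={\cal N}_0$.}

To see this, subtract the second equation of (\ref{tw}) from the gamma-trace of the first. The result expresses $\gamma^mk_m\,\partial_v\epsilon_\pm$ algebraically in terms of $\epsilon$ (compare the dilatino relation in \cite{KLMO}). Since $\gamma^mk_m$ is invertible, all first derivatives on $Z$ are determined. The solutions of (\ref{tw}) thus form a space of dimension at most 16, or 32 in type II. By (I) the original and the dual Killing spinors are two subspaces of it, and their intersection has dimension ${\cal N}_0$. This proves (V).

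\medskip
The bound (\ref{bound}) is attained. Flat space with a plane rotation has ${\cal N}=16$ (or 32) and ${\cal N}_0=0$, and we recover $\tilde{\cal N}=0$ \cite{B}. Read backwards, this example shows that semisimplicity cannot simply be dropped from (III) and (IV). The five-brane throat ${\mathbb R}^{1,5}\times{\mathbb R}_\phi\times S^3$ is locally self-dual along a Hopf vector that rotates its Killing spinors. It saturates the $N=1$ bound as $8+8-0=16$.

As an application of (IV), take $AdS_5\times S^5$ and any semisimple $\g\subset su(4)$ for which the dual exists. The Killing spinors transform as four copies of ${\bf4}+\bar{\bf4}$, so the dual has exactly eight supersymmetries for each $\g$-singlet in the ${\bf4}$. This gives 16 for $su(2)$ with ${\bf4}={\bf2}+{\bf1}+{\bf1}$, 8 for $su(2)$ or $su(3)$ with ${\bf4}={\bf3}+{\bf1}$, and none in every other case. More generally, an $AdS_d$ or Minkowski$_d$ vacuum without invariant Killing spinors never acquires any by duality along a semisimple group of internal isometries.

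We have not settled the case of RR backgrounds outside the hypotheses of (IV), nor that of non-Abelian groups which are not semisimple. Vector multiplets and $\alpha'$ corrections have not been included.

\end{document}
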